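\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Zo}{\mathbb{Z}_{\geq 0}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{An injective proof and a generalization of the Han--Xiong conjecture on fractional Gaussian coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Xiong conjectured that, among all positive rationals $r$, the part with integer exponents of the Gaussian coefficient $\qb{r+k}{k}$ is coefficientwise largest at $r=1/2$. Ono reduced this to $r=1/(2m)$ and checked it by computer for bounded $k$. We prove the conjecture for all $k$ by an explicit injection, which shows that a single factor $1-q$ of the denominator is enough. We also generalize it: every half-integer $j+1/2$ dominates all positive rationals greater than $j-1/2$, and for $j\geq1$ this bound cannot be lowered. The injection resembles a step of Konan's bijection for the crank--mex identity, where a row is deleted and its position is recovered from a Durfee-type index.
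\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art}

For a partition $\la=(\la_1\geq\la_2\geq\cdots)$, we write $\ell(\la)$ for the number of its parts and $|\la|$ for their sum. Let $\D_k$ be the set of partitions into distinct parts at most $k$, and let $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$. For two formal series, $f\leq g$ means that every coefficient of $g-f$ is non-negative.

When $r$ and $k$ are non-negative integers, the Gaussian coefficient
\[
\qb{r+k}{k}=\frac{(q^{r+1};q)_k}{(q;q)_k}
\]
counts the partitions inside a $k\times r$ rectangle, so that it grows coefficientwise with $r$. Han and Xiong \cite{HX26} considered the same quotient for a positive rational $r$. It is then a series in a fractional power of $q$. Its \emph{integer trace} $H_{r,k}$ is the sum of the terms whose exponent is an integer. For $s\in\Zo$, put
\begin{equation}\label{eq:T}
e_s=\sum_{\mu\in\D_k,\ \ell(\mu)=s}q^{|\mu|},\qquad T_s=\frac{e_s}{(q;q)_k}\,.
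\end{equation}
These series vanish for $s>k$. For $s\leq k$, the $q$-binomial theorem \cite[Theorem 3.3]{A76} gives
\[
T_s=\frac{q^{s(s+1)/2}}{(q;q)_s\,(q;q)_{k-s}}\,.
\]
If $r$ has denominator $b$ in lowest terms, expanding $(q^{r+1};q)_k$ yields
\begin{equation}\label{eq:trace}
H_{r,k}=\sum_{s\geq0,\ b\mid s}(-1)^sq^{rs}\,T_s\,.
\end{equation}
For instance,
\begin{equation}\label{eq:k4}
H_{1/4,4}=\frac{1+q^{11}}{(q;q)_4}\,,\qquad
H_{1/2,4}=\frac{1+q^4+q^5+2q^6+q^7+q^8+q^{12}}{(q;q)_4}\,.
\end{equation}
The trace is not monotone in $r$, and Han and Xiong predicted where its maximum lies.

\begin{conj}[Han--Xiong]\label{conj:HX}
For every $k\in\Zo$ and every positive rational $r$, we have $H_{r,k}\leq H_{1/2,k}$.
\end{conj}

They verified it for $k\leq3$, and they stated the case $r=1/4$ as a separate conjecture. We quote these facts from Ono \cite{O26}, who obtained the following reduction.

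\begin{theo}[Ono]
For a given $k$, Conjecture \ref{conj:HX} holds for all $r$ as soon as it holds for $r=1/(2m)$ with $2\leq m\leq k/2$.
\end{theo}

Ono then checked the remaining cases by computer for a finite range of $k$, by establishing the non-negativity of certain polynomials divided by $1-q$. He left the inequality for general $k$ as an open problem, and we are not aware of further progress. The difficulty is that no termwise comparison is available: $H_{1/(2m),k}$ has fewer terms than $H_{1/2,k}$, but each of its terms with $s>0$ is the larger one.

Our method has a parallel in another subject. In \cite{K22}, Konan proved bijectively that the partitions with odd mex are as numerous as those with non-negative crank. He works with pairs made of a staircase of even length and a partition. His basic move deletes the $d$-th row of the partition and adds $1$ to the rows above it, and in one of its two forms the length of the staircase changes by two. The position $d$ is not recorded. It is recovered from the shifted Durfee index $\max\{i:\la_i-i\geq j\}$ of the result. A further step, based on a lemma of Hopkins, Sellers and Yee \cite{HSY}, compares this index with the number of parts equal to $1$.

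By \eqref{eq:trace}, the series $H_{1/2,k}$ is also a sum over staircases of even length. In this paper, we apply a similar move to this sum, with an analogue of Konan's index, and settle Conjecture \ref{conj:HX}.

\subsection{Statement of results}

Our main result contains Conjecture \ref{conj:HX} as its case $j=0$.

\begin{theo}\label{theo:main}
Let $j,k\in\Zo$. For every positive rational $r>j-\frac12$, we have
\[
H_{r,k}\leq H_{j+1/2,k}\,.
\]
\end{theo}

\begin{cor}\label{cor:main}
Let $k\geq2$.
\begin{enumerate}
\item For $j\geq1$, the inequality of Theorem \ref{theo:main} fails at $r=j-\frac12$.
\item A positive rational $\rho$ satisfies $H_{r,k}\leq H_{\rho,k}$ for all rationals $r\geq\rho$ if and only if $\rho-\frac12\in\Zo$.
\item For every positive rational $r\neq\frac12$, we have $H_{1/2,k}-H_{r,k}\geq q^4/(1-q)$.
\end{enumerate}
\end{cor}

For $j=0$ we prove more: all the factors of the denominator $(q;q)_k$ can be removed, except the first.

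\begin{theo}\label{theo:strong}
For every $k\geq1$ and every positive rational $r$, we have
\[
(q^2;q)_{k-1}\left(H_{1/2,k}-H_{r,k}\right)\geq0\,.
\]
\end{theo}

By \eqref{eq:k4}, the remaining factor $1-q$ cannot be removed. It will be represented by a number $\omega$ of parts equal to $1$.

\begin{deff}
Call a set $S$ of even integers \emph{sparse} if its elements are at least $4$ and no two of them differ by $2$. For such a set, let
\begin{align*}
\A_S&=\{(\mu,\omega)\in\D_k\times\Zo:\ell(\mu)\in S\},&&\text{with weight }|\mu|+1+\omega\,,\\
\E&=\{(\nu,\omega')\in\D_k\times\Zo:\ell(\nu)\text{ is even and positive}\},&&\text{with weight }|\nu|+\tfrac12\ell(\nu)+\omega'\,.
\end{align*}
\end{deff}

Theorem \ref{theo:strong} will follow from the next statement.

\begin{theo}\label{theo:inj}
For every $k\geq1$ and every sparse set $S$, there is an explicit weight-preserving injection $\Phi:\A_S\to\E$, whose image contains no pair with $\nu=(2,1)$.
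\end{theo}

The inverse of $\Phi$ is computed with the following analogue, for distinct parts, of Konan's index.

\begin{deff}
Let $\nu\in\D_k$, with the convention $\nu_0=\infty$. The sequence $(\nu_i+i)_{0\leq i\leq\ell(\nu)}$ is non-increasing. For an integer $J$, set
\[
\delta_J^\nu=\max\{i\in\{0,\ldots,\ell(\nu)\}:\nu_i+i\geq J\}\,.
\]
The map $J\mapsto\delta_J^\nu$ is non-increasing. For example, $\nu=(11,9,8,6,5,2)$ gives $\delta_{12}^\nu=1$, $\delta_{11}^\nu=3$ and $\delta_{10}^\nu=5$.
\end{deff}

\begin{rem}
A partition $\mu$ into $s$ distinct parts is the row-by-row sum of the staircase $(s,\ldots,1)$ and of a partition $\alpha$. Deleting the part $\mu_d$ shortens the staircase by one, deletes the row $\alpha_d$, and adds $1$ to $\alpha_1,\ldots,\alpha_{d-1}$. On $\alpha$, this is the move of \cite{K22}. Our injection has two further ingredients. The row to be deleted is selected by the number $\omega$ of ones. Moreover, since $\delta_J^\nu$ is monotone in $J$, two different ranges of rows can be used without collision.
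\end{rem}

Section \ref{sec:analytic} proves Theorem \ref{theo:main} for $j\geq1$ with generating functions. The map $\Phi$ is built in Section \ref{sec:injection}, and Theorem \ref{theo:inj} is proved in Section \ref{sec:well}. We deduce Theorem \ref{theo:strong} and the case $j=0$ in Section \ref{sec:strong}, and Corollary \ref{cor:main} in Section \ref{sec:cor}. Section \ref{sec:conclusion} writes out the resulting injection between the traces. No step relies on a computer or on the results of \cite{HX26,O26}.

\section{Analytic proof of Theorem \ref{theo:main} for $j\geq1$}\label{sec:analytic}

Both traces equal $1$ when $k=0$, so we fix $j,k\geq1$. Put $U_s=q^{js}T_s$, so that
\[
H_{j+1/2,k}=\sum_{s\text{ even}}q^{s/2}U_s\,.
\]
Call a power series $f$ \emph{increasing} if $(1-q)f\geq0$. In that case $f\geq0$, and $q^af\leq q^{a'}f$ for all integers $a\geq a'$. Each $T_s$ and each $U_s$ is increasing, being a non-negative series divided by $1-q$.

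\subsection{Three comparisons between the series $U_s$}

The first comparison is the generating function form of the deletion of a row.

\begin{lem}\label{lem:delete}
For $1\leq s\leq k$, we have $(1-q^s)U_s\leq q^{j+s}U_{s-1}$.
\end{lem}

\begin{proof}
The product formula for $T_s$ gives $(1-q^s)U_s=q^{j+s}(1-q^{k-s+1})U_{s-1}$, and $U_{s-1}\geq0$.
\end{proof}

The two others restore the parity of $s$. They use the classical overpartition reading of the $q$-binomial theorem (see \cite{CL04}). A \emph{marked partition} is a pair $(\la,I)$, where $\la$ has at most $k$ parts and $I$ is a set of part sizes of $\la$, all greater than $j$. Suppose that $I$ has $s$ elements. Removing one part of each marked size splits $\la$ into $s$ distinct parts greater than $j$ and a partition with at most $k-s$ parts. Hence $U_s$ is the generating function of these pairs. If $w(\la)$ denotes the number of part sizes of $\la$ greater than $j$, we obtain
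\begin{equation}\label{eq:marked}
U_s=\sum_{\ell(\la)\leq k}\binom{w(\la)}{s}q^{|\la|}\,.
\end{equation}

\begin{lem}\label{lem:far}
For $s\geq6$, we have $U_{s-1}\leq U_{s-2}+U_{s+2}$.
\end{lem}

\begin{proof}
Put $n=s-1\geq5$. By \eqref{eq:marked}, it is enough to show that $\binom wn\leq\binom w{n-1}+\binom w{n+3}$ for all $w\in\Zo$. The first term on the right suffices if $w\leq2n-1$, and the second if $w\geq2n+3$. For $w=2n$, $2n+1$ and $2n+2$, the quotient of the right side by the left side is respectively
\[
\frac n{n+1}+\frac{n(n-1)(n-2)}{(n+1)(n+2)(n+3)}\,,\qquad \frac n{n+2}+\frac{n(n-1)}{(n+2)(n+3)}\,,\qquad\frac{2n}{n+3}\,.
\]
These expressions increase with $n$, and at $n=5$ they equal $85/84$, $15/14$ and $5/4$.
\end{proof}

When $s$ runs over the multiples of $4$, the series $U_{s+2}$ is needed both for $s$ and for $s+4$, and it has to be shared.

\begin{lem}\label{lem:share}
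For $n\equiv2\pmod4$, we can write $U_n=U_n^-+U_n^+$ with $U_n^-$ increasing and $U_n^+\geq0$, in such a way that
\[
\tfrac34\,U_{s-1}\leq U_{s-2}^-+U_{s+2}^+
\]
for every positive multiple $s$ of $4$.
\end{lem}

\begin{proof}
Write $(1+z)^6=M(z)+P(z)$, with
\[
M(z)=1+6z+15z^2+19z^3+11z^4+\tfrac34z^5+z^6,\qquad P(z)=z^3+4z^4+\tfrac{21}4z^5\,.
\]
Then
\begin{equation}\label{eq:MP}
zM(z)+z^{-3}P(z)=1+5z+\tfrac{45}4z^2+15z^3+19z^4+11z^5+\tfrac34z^6+z^7\geq\tfrac34(1+z)^6\,.
\end{equation}
We attach a number $p\in[0,1]$ to each marked partition $(\la,I)$. If $w(\la)\leq5$, set $p=0$. Otherwise, let $i$ be the number of marked sizes among the six smallest part sizes greater than $j$, and set $p=[z^i]P(z)/\binom6i$. Define $U_n^+$ and $U_n^-$ as the sums of $p\,q^{|\la|}$ and of $(1-p)\,q^{|\la|}$ over the marked partitions with $n$ marks.

Fix $\la$ and let $w=w(\la)$. If $w\geq6$, the contribution of $\la$ to $U_{s-2}^-+U_{s+2}^+$ is $q^{|\la|}$ times
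\[
[z^{s-1}]\left(zM(z)+z^{-3}P(z)\right)(1+z)^{w-6}\,,
\]
which is at least $\frac34\binom w{s-1}$ by \eqref{eq:MP}. If $w\leq5$, the corresponding factor is $\binom w{s-2}$, which is at least $\binom w{s-1}$ because $s\geq4$. The inequality now follows from \eqref{eq:marked}.

It remains to show that $U_n^-$ is increasing. For $n=2$ we always have $p=0$, so that $U_2^-=U_2$. For $n\geq6$, every marked partition involved has $w(\la)\geq6$. Add $1$ to $\la_1$. If $\la_1>\la_2$ and the size $\la_1$ is marked, move its mark to the size $\la_1+1$, and otherwise leave $I$ unchanged. This map is injective and keeps the number of marks. In the increasing list of the sizes greater than $j$, it either modifies the last size and keeps its status, or appends an unmarked size. It therefore preserves $i$ and $p$, and $qU_n^-\leq U_n^-$.
\end{proof}

\subsection{End of the proof}

Let $r>j-\frac12$ have denominator $b$, and put $B=\operatorname{lcm}(2,b)$. Discarding the negative terms of \eqref{eq:trace} gives
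\begin{equation}\label{eq:pos}
H_{r,k}\leq\sum_{B\mid s}q^{rs}T_s\,.
\end{equation}
If $r\geq j+\frac12$, we conclude term by term, as in Ono's reduction, since each $T_s$ is increasing. Assume now that $j-\frac12<r<j+\frac12$. There are three cases.

\begin{enumerate}

\item Suppose that $B=2$. Then $r=j$, and $H_{j,k}=\qb{j+k}{k}\leq 1/(q;q)_k=U_0\leq H_{j+1/2,k}$.

\item Suppose that $B\geq6$. Let $s\leq k$ be a positive multiple of $B$. The number $c=(j+\frac12-r)s$ is an integer with $1\leq c\leq s-1$. By Lemmas \ref{lem:delete} and \ref{lem:far},
\begin{align*}
q^{rs}T_s-q^{s/2}U_s&=q^{s/2-c}(1-q^c)U_s\leq q^{s/2-c}(1-q^s)U_s\\
&\leq q^{s/2+1}U_{s-1}\leq q^{(s-2)/2}U_{s-2}+q^{(s+2)/2}U_{s+2}\,.
\end{align*}
As $B\geq6$, the indices $s\pm2$ are pairwise distinct, and none is a multiple of $B$. Summing over $s$ and using \eqref{eq:pos} gives the result.

\item Suppose that $B=4$. Then $r=j\pm\frac14$, and \eqref{eq:pos} gives $H_{r,k}\leq\sum_{4\mid s}q^{-s/4}U_s$. Putting $X_s=(q^{-s/4}-q^{s/2})U_s$, we must show that
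\begin{equation}\label{eq:four}
\sum_{4\mid s,\ 4\leq s\leq k}X_s\leq\sum_{n\equiv2\ (\mathrm{mod}\ 4)}q^{n/2}U_n\,.
\end{equation}
This is trivial for $k\leq3$. For $k=4$, we have $U_3\leq U_2$ by \eqref{eq:marked}, so that Lemma \ref{lem:delete} gives
\[
X_4\leq q^{-1}(1-q^4)U_4\leq q^{j+3}U_3\leq qU_2\,.
\]
Let $k\geq5$ and $s=4t$ with $4\leq s\leq k$. Put $y=q^t$ and $Y=(1-y)U_s$. The series $Y$ is obtained by cancelling the factor $1-q^t$ in the denominator $(q;q)_s(q;q)_{k-s}$ of $U_s$. A factor $1-q$ remains, because $t\geq2$ or $k>s$. Thus $Y$ is increasing, and $(y+y^2+y^3)Y\leq3Y$. It follows that
\[
X_s=q^{-2t}(y+y^2+y^3)Y\leq\tfrac34\,q^{-2t}(1+y+y^2+y^3)Y=\tfrac34\,q^{-s/2}(1-q^s)U_s\,.
\]
By Lemma \ref{lem:delete}, the assumption $j\geq1$ and Lemma \ref{lem:share},
\[
X_s\leq\tfrac34\,q^{s/2+1}U_{s-1}\leq q^{s/2+1}\left(U_{s-2}^-+U_{s+2}^+\right)\leq q^{(s-2)/2}U_{s-2}^-+q^{(s+2)/2}U_{s+2}^+\,.
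\]
Summing over $s$ gives \eqref{eq:four}.\qed

\end{enumerate}

\section{Injection for Theorem \ref{theo:inj}}\label{sec:injection}

The \emph{word} of $\mu\in\D_k$ is the infinite binary word whose $i$-th letter is $1$ when $i$ is a part of $\mu$, and $0$ otherwise. Every such word begins with exactly one of the nine \emph{heads} of the table below. The last column gives $g$, the sum of the parts encoded by the head minus the sum of those encoded by the new head.
\[
\begin{array}{|c|l|l|c|c|}
\hline
\text{Line}&\text{head}&\text{new head}&\varepsilon&g\\
\hline\hline
1&1&0&1&1\\
2&01&00&0&2\\
3&0011&0100&0&5\\
4&00101&10000&1&7\\
5&00011&10000&0&8\\
\hline
6&00100&11110&0&-7\\
7&00010&11101&0&-7\\
8&00001&11011&0&-7\\
9&00000&11100&0&-6\\
\hline
\end{array}
\]

Let $(\mu,\omega)\in\A_S$ have weight $N$, and put $s=\ell(\mu)$ and $c=s/2-1\geq1$. To define $\Phi((\mu,\omega))=(\nu,\omega')$, we only have to give $\nu$, since the conservation of the weight forces
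\begin{equation}\label{eq:omega}
\omega'=N-|\nu|-\tfrac12\ell(\nu)\,.
\end{equation}

\begin{enumerate}

\item If $\omega\geq c$, set $\nu=\mu$.

\item If $\omega=0$ and $\mu$ is one of $(8,7,6,3)$, $(8,7,6,4)$, $(8,7,6,5)$, set $\nu=(3,1)$.

\item In all the other cases, we have $0\leq\omega<c$. Take the line of the table whose head begins the word of $\mu$, and put
\[
d=\omega+1+\varepsilon c\,.
\]
Delete the part $x=\mu_d$, and replace the head by the new head. The result is $\nu$.

\end{enumerate}

In case (3), observe that
\begin{equation}\label{eq:range}
1\leq d\leq c\ \text{ if }\varepsilon=0\,,\qquad\qquad c+1\leq d\leq2c\ \text{ if }\varepsilon=1\,.
\end{equation}

\begin{ex}\label{ex:phi}
Let $k\geq15$ and $8\in S$. The following three pairs have $s=8$ and $c=3$.
\[
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
\mu&\omega&N&\text{Line}&d&x&\nu&\omega'\\
\hline\hline
(11,9,8,6,5,4,2,1)&4&51&-&-&-&(11,9,8,6,5,4,2,1)&1\\
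(11,9,8,6,5,4,2,1)&2&49&1&6&4&(11,9,8,6,5,2)&5\\
(15,13,12,10,9,7,6,4)&1&78&7&2&13&(15,12,10,9,7,6,5,3,2,1)&3\\
\hline
\end{array}
\]
\end{ex}

\section{Proof of the well-definedness and of the injectivity}\label{sec:well}

\subsection{Well-definedness of $\Phi$}

In case (1), we have $\omega'=\omega-c\geq0$. In case (2), the weight $N$ is $25$, $26$ or $27$, and $\omega'=N-5>0$.

Consider case (3). Each head encodes at most two parts, and $d\leq2c=s-2$. Hence $x$ exists and lies beyond the head, and the two operations do not interfere. In lines 1 to 5, the new head loses one part, so that $\ell(\nu)=s-2\geq2$. In lines 6 to 9, it gains three parts, so that $\ell(\nu)=s+2$. All the new parts lie within the head, so they are smaller than $x\leq k$. Thus $\nu\in\D_k$ has even positive length.

It remains to check that $\omega'\geq0$. Since $|\mu|=|\nu|+g+x$ and $\omega+1=d-\varepsilon c$, we have
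\begin{equation}\label{eq:J}
x+d=N-|\nu|-g+\varepsilon c\,.
\end{equation}
Let $z$ be the number of positive integers less than $x$ that are not parts of $\mu$. Exactly $s-d$ parts of $\mu$ are less than $x$, so that $x+d=s+1+z=2c+3+z$. By \eqref{eq:omega} and \eqref{eq:J},
\[
\omega'=2c+3+z+g-\varepsilon c-\tfrac12\ell(\nu)\,.
\]

\begin{enumerate}

\item[(a)] In lines 1 to 5, we have $\frac12\ell(\nu)=c$ and $g\geq1$. Hence $\omega'\geq4$.

\item[(b)] In line 9, we have $\frac12\ell(\nu)=c+2$, $\varepsilon=0$ and $z\geq5$. Hence $\omega'=c+z-5\geq1$.

\item[(c)] In lines 6 to 8, we have $\frac12\ell(\nu)=c+2$, $\varepsilon=0$ and $z\geq4$. Hence $\omega'=c+z-6$, which is negative only if $c=1$ and $z=4$. This forces $s=4$, $\omega=0$, $d=1$ and $x=8$. The three parts beyond the head are then $8$, $7$ and $6$, and the fourth part is $3$, $4$ or $5$. These are exactly the pairs set aside in case (2).

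\end{enumerate}

Therefore, $\Phi$ is a weight-preserving map from $\A_S$ to $\E$.

\subsection{Injectivity of $\Phi$}

The position of the deleted part is recovered with the following lemma.

\begin{lem}\label{lem:index}
Let $\nu\in\D_k$, and let $x$ be a positive integer which is not a part of $\nu$. If exactly $d-1$ parts of $\nu$ are greater than $x$, then $d=\delta_{x+d}^\nu+1$.
\end{lem}

\begin{proof}
We have $\nu_{d-1}\geq x+1$, so that $\nu_{d-1}+(d-1)\geq x+d$. If $d\leq\ell(\nu)$, we also have $\nu_d\leq x-1$, so that $\nu_d+d<x+d$. As $(\nu_i+i)_i$ is non-increasing, $\delta_{x+d}^\nu=d-1$.
\end{proof}

Let $(\nu,\omega')$ be a pair of weight $N$ in the image of $\Phi$. We show that it has only one preimage.

The pair first determines which case was applied. Indeed, $\ell(\nu)\in S$ in case (1). In the two other cases, $\ell(\nu)=s\pm2$ does not belong to $S$, because $S$ is sparse. In case (3) the word of $\nu$ begins with a new head, whereas the word $10100\cdots$ of $(3,1)$ does not. In case (1), the preimage is $(\nu,\omega'+\frac12\ell(\nu)-1)$. In case (2), it is determined by $N$.

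Consider case (3). The word of $\nu$ begins with $11$ in lines 6 to 9, and with $0$ or $10$ in lines 1 to 5. This decides whether $s=\ell(\nu)-2$ or $s=\ell(\nu)+2$, so that $s$ and $c$ are known.

Suppose first that the line is also known. Then \eqref{eq:J} gives the value of $J=x+d$. Since $x$ lies beyond the head, it is not a part of $\nu$, and the parts of $\nu$ greater than $x$ are $\mu_1,\ldots,\mu_{d-1}$. By Lemma \ref{lem:index},
\begin{equation}\label{eq:recover}
d=\delta_J^\nu+1\,,\qquad x=J-d\,,\qquad\omega=d-1-\varepsilon c\,.
\end{equation}
We recover $\mu$ by restoring the head and inserting $x$. Thus each line provides at most one preimage.

Suppose now that two different lines provide a preimage. One of their new heads is then a prefix of the other, which happens only for the pairs of lines $\{1,2\}$, $\{1,3\}$ and $\{4,5\}$. In each of these pairs, one line has $\varepsilon=0$ and the other has $\varepsilon=1$. Index their data by $0$ and $1$ accordingly. The table shows that $g_0>g_1$, so that by \eqref{eq:J},
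\[
J_1-J_0=c+g_0-g_1>0\,.
\]
As $J\mapsto\delta_J^\nu$ is non-increasing, \eqref{eq:recover} gives $d_1\leq d_0$. However, $d_0\leq c<d_1$ by \eqref{eq:range}. This contradiction proves that $\Phi$ is injective.

Finally, $\nu=(2,1)$ never occurs. Its length is not in $S$, it differs from $(3,1)$, and its word $11000\cdots$ does not begin with a new head. This completes the proof of Theorem \ref{theo:inj}.\qed

\begin{ex}
Take $\nu=(11,9,8,6,5,2)$ and $N=49$ from Example \ref{ex:phi}. The word of $\nu$ begins with $0100$, so that $s=8$, $c=3$, and the line is 1 or 3. Line 3 would give $J=3$ and $d=7$, which violates \eqref{eq:range}. Line 1 gives $J=10$, $d=\delta_{10}^\nu+1=6$, $x=4$ and $\omega=2$, as expected.
\end{ex}

\section{Proof of Theorem \ref{theo:strong} and of Theorem \ref{theo:main} for $j=0$}\label{sec:strong}

Let $k\geq1$, let $r>0$ have denominator $b$, and put $B=\operatorname{lcm}(2,b)$. By \eqref{eq:T} and \eqref{eq:trace},
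\[
(q^2;q)_{k-1}H_{r,k}\leq\sum_{B\mid s}\frac{q^{rs}e_s}{1-q}\,,\qquad\qquad(q^2;q)_{k-1}H_{1/2,k}=\sum_{s\text{ even}}\frac{q^{s/2}e_s}{1-q}\,.
\]
Each series $e_s/(1-q)$ is increasing. If $B=2$, then $r\geq\frac12$, and we conclude term by term.

If $B\geq4$, the set $S$ of the positive multiples of $B$ is sparse, and $rs$ is a positive integer for all $s\in S$. Hence
\[
(q^2;q)_{k-1}H_{r,k}\leq\frac1{1-q}+\sum_{s\in S}\frac{q\,e_s}{1-q}\,.
\]
The last sum is the generating function of $\A_S$, while $(q^2;q)_{k-1}H_{1/2,k}-1/(1-q)$ is that of $\E$. Theorem \ref{theo:strong} thus follows from Theorem \ref{theo:inj}. For $k\geq2$, the pairs $((2,1),\omega')$ of $\E$, which have weight $4+\omega'$, lie outside the image of $\Phi$. We even obtain
\begin{equation}\label{eq:strict}
(q^2;q)_{k-1}\left(H_{1/2,k}-H_{r,k}\right)\geq\frac{q^4}{1-q}\qquad\text{for }k\geq2\text{ and }b\geq3\,.
\end{equation}

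Multiplying the inequality of Theorem \ref{theo:strong} by the non-negative series $1/(q^2;q)_{k-1}$ gives the case $j=0$ of Theorem \ref{theo:main}, which is Conjecture \ref{conj:HX}.\qed

\begin{rem}
Theorem \ref{theo:strong} does not extend to all half-integers. For $k\geq4j$, the coefficient of $q^{6j}$ in $(q^2;q)_{k-1}(H_{j+1/2,k}-H_{j+1/4,k})$ is the number of partitions into two distinct parts with sum less than $4j$, minus the number of partitions of $2j-1$ into four distinct parts. The first number is of order $j^2$ and the second of order $j^3$, so that the coefficient is negative for large $j$. This is why Section \ref{sec:analytic} uses the whole denominator.
\end{rem}

\section{Proof of Corollary \ref{cor:main}}\label{sec:cor}

Let $k\geq2$.

\begin{enumerate}

\item By \eqref{eq:trace}, the series $H_{j-1/2,k}-T_0$ begins with $q^{2j+2}$, whereas $H_{j+1/2,k}-T_0$ begins with $q^{2j+4}$.

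\item The condition is sufficient by Theorem \ref{theo:main}. Conversely, let $\rho$ have denominator $b$, and suppose that $H_{r,k}\leq H_{\rho,k}$ for a half-integer $r\geq\rho$. Evaluate both sides at $q\in(0,1)$, multiply by $(q;q)_k>0$, and let $q$ tend to $1$. This gives
\[
2^{k-1}\leq\sum_{b\mid s}(-1)^s\binom ks\,.
\]
The right side is $0$ if $b=1$, and it is at most $2^{k-1}-\binom k2$ if $b\geq3$. Hence $b=2$.

\item Let $b$ be the denominator of $r$. If $b\geq3$, multiply \eqref{eq:strict} by $1/(q^2;q)_{k-1}\geq1$. If $b=1$, then $H_{r,k}\leq T_0$, so that $H_{1/2,k}-H_{r,k}\geq qT_2\geq q^4/(1-q)$. If $b=2$, then $r\geq\frac32$, and a termwise comparison gives
\[
H_{1/2,k}-H_{r,k}\geq(q-q^3)T_2=\frac{q^4}{(1-q)(q;q)_{k-2}}\geq\frac{q^4}{1-q}\,.
\]

\end{enumerate}

This proves the corollary.\qed

\section{Conclusion}\label{sec:conclusion}

We end by describing the injection between the traces themselves, in the cases $r=1/(2m)$ left open in \cite{O26}. For $m\geq1$, the series $H_{1/(2m),k}$ counts the pairs $(\mu,\pi)$, where $\mu\in\D_k$ has length divisible by $2m$ and $\pi$ is a partition into parts at most $k$. The weight of such a pair is $|\mu|+\ell(\mu)/(2m)+|\pi|$.

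Let $m\geq2$, and let $S$ be the set of the positive multiples of $2m$. A pair with $\mu=\emptyset$ is sent to itself. Otherwise, let $\omega$ be the number of ones in $\pi$ increased by $\ell(\mu)/(2m)-1$, and compute $\Phi((\mu,\omega))=(\nu,\omega')$. The image of $(\mu,\pi)$ is $(\nu,\pi')$, where $\pi'$ has $\omega'$ ones and the same other parts as $\pi$. This is a weight-preserving injection from the pairs counted by $H_{1/(2m),k}$ to those counted by $H_{1/2,k}$.

\begin{ex}
Let $m=2$ and $k\geq9$. The table lists the pairs of weight $16$ with $\pi=\emptyset$, together with their images. Here $1^a$ denotes the partition made of $a$ ones.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\mu&\text{Line}&x&\nu&\pi'\\
\hline\hline
(9,3,2,1)&1&3&(9,2)&1^4\\
(8,4,2,1)&1&4&(8,2)&1^5\\
(7,5,2,1)&1&5&(7,2)&1^6\\
(7,4,3,1)&1&4&(7,3)&1^5\\
(6,5,3,1)&1&5&(6,3)&1^6\\
(6,4,3,2)&2&6&(4,3)&1^8\\
\hline
\end{array}
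\]
\end{ex}

\end{document}
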